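\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\def\Ga{\Gamma}
\def\q{{\mathfrak q}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\H{{\rm H}}
\def\Gal{{\rm Gal}}
\def\End{{\rm End}}
\def\Frob{{\rm Frob}}
\def\Art{{\rm Art}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Br{{\rm Br}}
\def\Kum{{\rm Kum}}
\def\Sel{{\rm Sel}}
\def\inv{{\rm inv}}
\def\loc{{\rm loc}}
\def\nr{{\rm nr}}
\def\ab{{\rm ab}}
\def\ov{\overline}

\title{Idelic twists and the Hasse principle\\ for generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
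\noindent
Harpaz and Skorobogatov proved the Hasse principle for Kummer varieties
attached to abelian varieties with a large Galois action on the $2$-torsion,
conditionally on the finiteness of Shafarevich--Tate groups. We give a short
proof of their theorem which has no fibration step. The $2$-Selmer group is
minimised over twists by ideles, and only then is the idele replaced by an
element of the ground field, at the cost of one prime that imposes no Selmer
condition.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Harpaz and Skorobogatov \cite{HS}. That theorem concerns the generalised
Kummer variety $\Kum(Y)$ of a $2$-covering $Y$ of an abelian variety $A$ over
a number field $k$. Under hypotheses recalled in Section \ref{main}, it says
that if $\Kum(Y)$ has points everywhere locally, then its $k$-points are
Zariski dense. Theorems A and B of \cite{HS} are obtained by checking these
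hypotheses for two families of K3 surfaces:

\smallskip

(1) surfaces $z^2=g_1(x)g_2(y)$, for suitable quartics $g_1$ and $g_2$ with
Galois group $S_4$;

(2) Kummer surfaces attached to the Jacobian of $y^2=f(x)$, for suitable
irreducible quintics $f$.

\smallskip

The strategy goes back to Swinnerton-Dyer \cite{SD}, and was first applied to
Kummer surfaces in \cite{SSD}. Let $\alpha\in\H^1(k,A[2])$ be the class that
defines $Y$. One begins by finding $d\in k^*$ such that $\alpha$ lies in the
$2$-Selmer group of the quadratic twist $A^d$. In \cite{HS} this is done by
compactifying the family of all twists of $Y$, showing that its vertical
Brauer group is constant, and applying the fibration theorem of \cite{CS}.
One then makes the Selmer group smaller by multiplying $d$ by primes, as in
the work of Mazur and Rubin \cite{MR}. Each of these primes has to satisfy
conditions in a ray class field as well as in the splitting fields of Selmer
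classes. The compatibility of these conditions, like the computation of the
vertical Brauer group, is derived in \cite[Section 3]{HS} from a study of the
Galois groups of finite torsors. When the Selmer group is small enough, the
Cassels--Tate pairing forces $Y^d$ to have a $k$-point.

The method has since been extended to other abelian varieties by means of a
second descent \cite{Har, Mor, CSS}. The fibration step is retained in this
later work, see \cite[Section 1.2]{Mor} and \cite[Section 2]{CSS}. For surfaces
of type (1) over $\Q$, Colliot-Th\'el\`ene and Skorobogatov \cite{CS26} observe
that the finiteness hypothesis can be dropped, in view of cases of the Birch
and Swinnerton-Dyer conjecture announced by OpenAI. We use none of these
results.

Our proof postpones the choice of $d$ to the very end. The Selmer group of
$A^d$ depends only on the images of $d$ in the completions of $k$, so a Selmer
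group $\Sel(t)$ can be attached to any idele $t$. Local points of $\Kum(Y)$
give at once an idele with $\alpha\in\Sel(t)$, and so there is no fibration
to study. An idele can be changed at one prime without being changed anywhere
else, and so no ray class condition arises when we shrink $\Sel(t)$. Finally,
one application of class field theory replaces $t$ by some $d\in k^*$. This
introduces one more prime, which we choose so that its Frobenius fixes no
non-zero point of $A[2]$. The Selmer group is then unchanged, and the choice
makes no reference to any cohomology class.

Selmer groups of arbitrary families of local twists, and the use of primes
with no local $2$-torsion to make such families global, are due to Klagsbrun,
Mazur and Rubin. They appear as `incoherent' Selmer groups and `free' places
in the study of Selmer rank statistics of elliptic curves in \cite{KMR}. Our
contribution is the observation that this device removes the fibration method
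and the vertical Brauer group from the proof of the Hasse principle. What is
still needed from the Galois theory of torsors fits into one short lemma. The
reciprocity argument that shrinks the Selmer group is that of \cite{MR} and
\cite{HS}. The auxiliary statements are variants of known ones; we indicate
their origin and prove them directly, so that no result of \cite{HS} is
assumed.

The theorem is stated in Section \ref{main}. Sections \ref{galois} and
\ref{local} each contain one lemma, on cocycles and on local Kummer images
respectively. Idelic Selmer groups and the Cassels--Tate pairing are treated
in Section \ref{global}. In Section \ref{kummer} we pass from local points to
an idele, and in Section \ref{proof} we complete the proof.

\section{Main result} \label{main}

Let $k$ be a number field with algebraic closure $\bar k$. The absolute Galois
group of a field $F$ is denoted by $\Ga_F$. Let $A_1,\ldots,A_r$ be principally
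polarised abelian varieties over $k$, and put
$$M_i=A_i[2],\qquad K_i=k(M_i),\qquad G_i=\Gal(K_i/k).$$
The hypotheses of \cite{HS} are the following, where $i$ runs from $1$ to $r$.

\smallskip

{\bf (a)} The $G_i$-module $M_i$ is simple, with $\End_{G_i}(M_i)=\F_2$.

{\bf (b)} $\H^1(G_i,M_i)=0$.

{\bf (c)} $M_i/(g_i-1)\simeq\F_2$ for some $g_i\in G_i$.

{\bf (d)} $M_i/(h_i-1)=0$ for some $h_i\in G_i$.

{\bf (e)} The compositum $K=K_1\ldots K_r$ has Galois group
$G=G_1\times\ldots\times G_r$ over $k$, that is, the $K_i$ are linearly
disjoint.

{\bf (f)} There are distinct odd primes $w_1,\ldots,w_r$ of $k$ with the
following property. At $w_i$ the variety $A_i$ has bad reduction, the special
fibre of its N\'eron model has an odd number of geometric components, and all
$A_j$ with $j\neq i$ have good reduction.

{\bf (g)} The maximal abelian subextension of $K_i/k$ is totally ramified at
$w_i$.

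\smallskip

Write $A=\prod A_i$, $M=A[2]=\bigoplus M_i$ and $W=\{w_1,\ldots,w_r\}$. We give
$A$ the product polarisation. For a field $F\supset k$ and $c\in F^*$, the
quadratic twist $A^c$ over $F$ is obtained by multiplying the Galois action on
the points of $A$ by the quadratic character of $F(\sqrt c)/F$. As $[-1]$ acts
trivially on $M$ and on the N\'eron--Severi group, $A^c$ is principally
polarised and $A^c[2]=M$, with the same Weil pairing. The same applies to each
$A_i^c$.

Let $\alpha\in\H^1(k,M)$ be the class of a torsor $Z$, and let
$Y=(A\times Z)/M$ be the corresponding $2$-covering. The map $[-1]$ induces an
involution $\iota$ of $Y$ with fixed locus $Z$. The generalised Kummer variety
$\Kum(Y)$ is the quotient by $\iota$ of the blowing-up of $Y$ in $Z$. It is
smooth and geometrically integral.

\begin{theo}[Harpaz--Skorobogatov {\cite[Thm.~2.2]{HS}}] \label{t}
Suppose that conditions {\rm (a)--(g)} hold, and that the $2$-primary group
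$\Sha(A_i^d)\{2\}$ is finite for every $i$ and every $d\in k^*$. Let
$\alpha=(\alpha_1,\ldots,\alpha_r)\in\bigoplus\H^1(k,M_i)$ be unramified at the
primes of $W$, with all $\alpha_i\neq0$. If $\Kum(Y)$ has a point over every
completion of $k$, then its $k$-points are Zariski dense.
\end{theo}

\noindent{\bf Remarks} 1. Without any assumption on Shafarevich--Tate groups we
find $d\in k^*$ such that the $2$-Selmer group of $A_i^d$ is $\{0,\alpha_i\}$
for all $i$. Finiteness is needed only for this $d$.

\smallskip

\noindent 2. It is noted in \cite{HS} that (d) can be omitted when $r=1$. We
recover this at the end of Section \ref{proof}.

\medskip

For a place $v$ we write $\loc_v$ for restriction from $k$ to the completion
$k_v$. If $v$ is finite, $\O_v$ is the ring of integers of $k_v$, $k_v^\nr$ is
the maximal unramified extension, and $I_v$ is the inertia group. Let $S$ be
the finite set consisting of the Archimedean places, the primes above $2$, and
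the primes where the special fibre of the N\'eron model of $A$ has an even
number of geometric components. By (f) we have $S\cap W=\emptyset$.

\section{Galois theory of cocycles} \label{galois}

The following lemma is a form of \cite[Lemma 3.5]{MR} and
\cite[Cor.~3.4]{HS}. Allowing an auxiliary field $\Omega$ spares us any
discussion of the fields cut out by the cocycles.

\begin{lem} \label{cocycles}
Let $\Omega/k$ be a finite Galois extension with $\Omega\cap K_i=k$. Let
$a_1,\ldots,a_n:\Ga_k\to M_i$ be cocycles whose classes are linearly
independent over $\F_2$. Then $a=(a_1,\ldots,a_n)$ maps every coset of
$H=\Ga_{\Omega K_i}$ in $\Ga_k$ onto $M_i^n$.
\end{lem}
{\em Proof.} The group $\Ga_\Omega$ surjects onto $G_i$. Since $M_i$ is simple
of order at least $4$, we have $M_i^{\Ga_\Omega}=0$. By inflation-restriction,
this and (b) show that both maps
$$\H^1(k,M_i)\longrightarrow\H^1(\Omega,M_i)\longrightarrow\H^1(H,M_i)$$
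are injective. Thus no non-trivial linear combination of the $a_j$ vanishes
on $H$.

The normal subgroup $H$ acts trivially on $M_i$. Hence for $\eta\in H$ and
$\gamma\in\Ga_k$ we have
$$a(\eta\gamma)=a(\eta)+a(\gamma),\qquad
a(\gamma\eta\gamma^{-1})=\gamma\, a(\eta),$$
so $a(H)$ is a $G_i$-submodule of $M_i^n$. A proper submodule is killed by a
non-zero $G_i$-homomorphism $M_i^n\to M_i$, and by (a) such a homomorphism is
a linear combination of the projections. Therefore $a(H)=M_i^n$, and then
$a(H\gamma)=M_i^n$ for every $\gamma$. $\Box$

\section{Kummer images over a local field} \label{local}

For a place $v$ and $c\in k_v^*$ let $L_v(c)$ be the image of the injective
Kummer map $A^c(k_v)/2\to\H^1(k_v,M)$. It depends only on $c$ modulo squares,
and it is the direct sum of the Kummer images of the $A_i^c$. By Tate's local
duality, $L_v(c)$ is its own orthogonal complement for the pairing
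$\inv_v(x\cup y)$ given by the Weil pairing, see
\cite[Cor.~I.2.3, Cor.~I.3.4, Remark I.3.7]{ADT}.

Let $v$ be an odd prime. The compact group $A^c(k_v)$ has an open subgroup
isomorphic to $\O_v^{\dim A}$ \cite[Lemma I.3.3]{ADT}. It is therefore the
product of a finite $2$-group $T$ and a uniquely $2$-divisible group. Thus
$L_v(c)\simeq T/2$ has the same order as $T[2]=M^{\Ga_{k_v}}$. On the other
hand, evaluation at Frobenius identifies the group $\H^1_\nr(k_v,M)$ of
unramified classes with $M^{I_v}/(\Frob_v-1)$. The kernel and cokernel of
$\Frob_v-1$ have equal orders, so
\begin{equation} \label{order}
|L_v(c)|=|M^{\Ga_{k_v}}|=|\H^1_\nr(k_v,M)|.
\end{equation}

The next lemma is well known, cf.\ \cite[Section 2]{MR},
\cite[Section 4]{HS} and \cite[Section 2]{Mor}. The proof given here needs no
results on local norms.

\begin{lem} \label{images}
Let $v$ be an odd prime and let $c\in k_v^*$.

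{\rm (i)} If $v\notin S$ and $c$ is a unit, then $L_v(c)=\H^1_\nr(k_v,M)$.

{\rm (ii)} If $A$ has good reduction at $v$ and $c$ has odd valuation, then
$L_v(c)\cap\H^1_\nr(k_v,M)=0$.
\end{lem}
{\em Proof.} (i) Multiplication by $2$ on the N\'eron model of $A$ is \'etale.
It is surjective on the geometric special fibre, being so on the identity
component and on the component group, which has odd order. By Hensel's lemma
$A(k_v^\nr)$ is $2$-divisible. Since $A^c\simeq A$ over $k_v^\nr$, all classes
in $L_v(c)$ are unramified. Now use (\ref{order}).

(ii) The group $I_v$ acts trivially on the $2$-primary torsion of $A$. Choose
$\tau\in I_v$ with $\tau\sqrt c=-\sqrt c$. Then $\tau$ acts as $-1$ on the
$2$-primary torsion of $A^c$, so $T\subset M$. Any class in $L_v(c)$ is given by
a cocycle $\gamma\mapsto\gamma y-y$ with $2y=x\in T$, and the value of this
cocycle at $\tau$ is $-2y=x$. As $I_v$ acts trivially on $M$, the class is
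unramified only if the cocycle vanishes on $I_v$. This forces $x=0$. $\Box$

\section{Idelic Selmer groups and Cassels--Tate pairing} \label{global}

Let $J$ be the idele group of $k$, and let $J_W$ be the subgroup of ideles that
are units at the primes of $W$. For $t=(t_v)\in J$ define
$$\Sel(t)=\{\xi\in\H^1(k,M)\ :\ \loc_v(\xi)\in L_v(t_v)\ \text{for all}\ v\}.$$
For $d\in k^*$ this is the usual $2$-Selmer group
$\Sel(A^d)=\bigoplus\Sel(A_i^d)$, which is finite. For a prime $\q$ let
$\pi_\q$ be an idele which is a uniformiser at $\q$ and $1$ elsewhere.

The following proposition says that ideles in $J_W$ give no new Selmer groups.
The prime $\q$ in its proof is a free place in the sense of \cite{KMR}.

\begin{prop} \label{globalise}
For every $t\in J_W$ there is a $d\in k^*$ such that $L_v(d)=L_v(t_v)$ for all
places $v$. In particular, $\Sel(t)=\Sel(A^d)$.
\end{prop}
{\em Proof.} Let $\Sigma$ be the union of $S$ and the set of primes where $t$ is
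not a unit. It is finite and disjoint from $W$. Consider the open subgroup
$$U=\prod_{v\in\Sigma}k_v^{*2}\times\prod_{v\notin\Sigma}\O_v^*\ \subset\ J.$$
By class field theory there is a finite abelian extension $E/k$ whose Artin map
$\Art:J\to\Gal(E/k)$ has kernel $k^*U$. Every prime $\q\notin\Sigma$ is
unramified in $E$, with $\Art(\pi_\q)=\Frob_\q$.

An inertia subgroup of $G$ at $w_i$ lies in the factor $G_i$ by (f), and maps
onto $G_i^\ab$ by (g). So the inertia subgroups at the primes of $W$ generate
$G^\ab$. As $E/k$ is abelian and unramified at these primes, $E\cap K=k$.

By Chebotarev's theorem there is now a prime $\q\notin\Sigma$ of good reduction
whose Frobenius is $\Art(t)^{-1}$ in $\Gal(E/k)$ and is conjugate to
$(h_1,\ldots,h_r)$ in $G$. The first condition says that $t\pi_\q\in dU$ for
some $d\in k^*$. Let us compare $L_v(d)$ and $L_v(t_v)$. If $v\in\Sigma$, then
$d/t_v$ is a square. If $v\notin\Sigma$ and $v\neq\q$, then $d$ and $t_v$ are
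units, and Lemma \ref{images}~(i) applies. If $v=\q$, both groups are zero by
(d) and (\ref{order}). $\Box$

\medskip

The finiteness hypothesis enters through the next proposition. As in
\cite[Section 5]{HS}, the point is that (b) makes the Cassels--Tate pairing
alternating. The link between symmetric line bundles and the Galois action on
the $2$-torsion is taken from Poonen and Rains \cite{PR}; we need only the part
that can be read off from Mumford's signs \cite{Mum}.

\begin{prop} \label{rank}
Let $B=A_i^d$, where $d\in k^*$. If $\Sel(B)$ has order $2$ and $\Sha(B)\{2\}$
is finite, then $\Sha(B)[2]=0$ and $B(k)$ is Zariski dense in $B$.
\end{prop}
{\em Proof.} Let $\ov B=B\times_k\bar k$, let $\lambda\in\NS(\ov B)$ be the
principal polarisation, and let $P\subset\Pic(\ov B)$ be the set of symmetric
classes lifting $\lambda$. The map $[-1]^*$ fixes $\lambda$ and acts as $-1$ on
the divisible group $\Pic^0(\ov B)=B^t(\bar k)$. Hence $P$ is non-empty, and is
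a torsor for $B^t[2]\simeq M_i$.

For a symmetric line bundle $\mathcal L$, take the isomorphism
$\mathcal L\simeq[-1]^*\mathcal L$ which is the identity on the fibre at $0$.
It acts on the fibre at $x\in M_i$ by a sign $e_{\mathcal L}(x)$. The function
$e_{\mathcal L}$ is multiplicative in $\mathcal L$, and for
$\mathcal L\in B^t[2]$ it is the Weil pairing with $\mathcal L$
\cite[\S2]{Mum}. So $\mathcal L\mapsto e_{\mathcal L}$ is a Galois-equivariant
injection of $P$ into the set of functions $M_i\to\{\pm1\}$. It follows that
$\Ga_k$ acts on $P$ through $G_i$. By (b) it has a fixed point.

We now use two theorems of Tate. The kernels of the Cassels--Tate pairing
$\Sha(B)\times\Sha(B^t)\to\Q/\Z$ are the divisible subgroups
\cite[Thm.~I.6.13]{ADT}. If $\lambda$ lifts to a $\Ga_k$-invariant element of
$\Pic(\ov B)$, the pairing that it induces on $\Sha(B)$ is alternating
(\cite[Thm.~3.3]{Tate}, see also \cite[Thm.~5]{PS}). Thus the finite group
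$\Sha(B)\{2\}$ carries a non-degenerate alternating pairing, and
$|\Sha(B)[2]|$ is a square. From the exact sequence
$$0\to B(k)/2\to\Sel(B)\to\Sha(B)[2]\to0$$
we get $\Sha(B)[2]=0$ and $B(k)/2\neq0$. By (a) we have $B(k)[2]=0$, so $B(k)$ is
infinite. The identity component $C$ of its Zariski closure is then a non-zero
abelian subvariety defined over $k$. By (a) again $C[2]=B[2]$, whence $C=B$.
$\Box$

\section{Local points of Kummer varieties} \label{kummer}

For a field $F\supset k$ and $c\in F^*$, twisting $Y$ by $c$ with respect to
$\iota$ gives $Y^c=(A^c\times Z)/M$. This is a torsor for $A^c$ whose class is
the image of $\alpha$ in $\H^1(F,A^c)$. So $Y^c(F)\neq\emptyset$ exactly when
the restriction of $\alpha$ to $F$ is in the Kummer image of $A^c(F)$. The
variety $X=(Y\setminus Z)/\iota$ is a dense open subset of $\Kum(Y)$, and each
$Y^c\setminus Z$ is an \'etale double cover of $X\times_kF$.

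\begin{lem} \label{start}
If $\Kum(Y)$ is everywhere locally soluble and $\alpha$ is unramified at the
primes of $W$, then $\alpha\in\Sel(t)$ for some $t\in J_W$.
\end{lem}
{\em Proof.} If $v\notin S$ and $\alpha$ is unramified at $v$, we can take
$t_v=1$ by Lemma \ref{images}~(i). This covers almost all places, including
those in $W$. Let $v$ be any other place. Since $\Kum(Y)$ is smooth, its
$k_v$-points are Zariski dense by the implicit function theorem, so there is an
$x\in X(k_v)$. The fibre of $Y\setminus Z$ over $x$ is given by $z^2=t_v$ for
some $t_v\in k_v^*$. Then $x$ lifts to $Y^{t_v}(k_v)$, so
$\loc_v(\alpha)\in L_v(t_v)$. $\Box$

\section{Proof of Theorem \ref{t}} \label{proof}

It remains to shrink the Selmer group. This is the idelic counterpart of
\cite[Prop.~5.1]{MR} and \cite[Prop.~7.2]{HS}.

\begin{prop} \label{shrink}
Let $t\in J_W$ be such that $\Sel(t)$ contains $\alpha$ and a class
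$\beta\in\H^1(k,M_i)$ other than $0$ and $\alpha_i$. Then there is a
$t'\in J_W$ with $\alpha\in\Sel(t')\subsetneq\Sel(t)$.
\end{prop}
{\em Proof.} Let $a$ and $b$ be cocycles representing $\alpha_i$ and $\beta$.
By (e) we can apply Lemma \ref{cocycles} with $\Omega$ the compositum of the
$K_j$ for $j\neq i$. We obtain an element $\gamma\in\Ga_k$ which acts as $g_i$
on $M_i$ and as $h_j$ on $M_j$ for $j\neq i$, and satisfies
$$a(\gamma)=0,\qquad b(\gamma)\notin(g_i-1)M_i.$$
Take a finite Galois extension of $k$ containing $K$ through whose Galois group
$a$ and $b$ factor. By Chebotarev's theorem, the image of $\gamma$ in this group
is a Frobenius element at some prime $\q\notin S\cup W$ where $A$ has good
reduction and $t$ is a unit. Lemma \ref{images}~(i), together with (c) and (d),
gives
$$L_\q(t_\q)=\H^1_\nr(k_\q,M)=M/(\gamma-1)=M_i/(g_i-1)\simeq\F_2.$$
By the choice of $\gamma$, this group is generated by $\loc_\q(\beta)$, while
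$\loc_\q(\alpha)=0$.

Put $t'=t\pi_\q$. The local conditions for $t$ and $t'$ agree away from $\q$, so
$\alpha\in\Sel(t')$. Let $\xi\in\Sel(t')$. For $v\neq\q$ the restrictions of
$\xi$ and $\beta$ both lie in $L_v(t_v)$, so $\inv_v(\xi\cup\beta)=0$. The local
invariants of $\xi\cup\beta\in\Br(k)$ add up to zero, hence
$\inv_\q(\xi\cup\beta)=0$ too. Thus $\loc_\q(\xi)$ is orthogonal to
$L_\q(t_\q)$, and so belongs to $L_\q(t_\q)=\H^1_\nr(k_\q,M)$. It also belongs
to $L_\q(t'_\q)$, where $t'_\q$ has odd valuation. By Lemma \ref{images}~(ii)
we get $\loc_\q(\xi)=0$. Therefore $\xi\in\Sel(t)$ and $\xi\neq\beta$. $\Box$

\medskip

\noindent{\em End of proof of Theorem} \ref{t}. By Lemma \ref{start} there are
ideles $t\in J_W$ with $\alpha\in\Sel(t)$. Their Selmer groups are finite by
Proposition \ref{globalise}. Choose such a $t$ with $|\Sel(t)|$ minimal, and use
the same proposition to find $d\in k^*$ with
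$\Sel(t)=\bigoplus\Sel(A_i^d)$. By Proposition \ref{shrink} we have
$$\Sel(A_i^d)=\{0,\alpha_i\},\qquad i=1,\ldots,r.$$
Proposition \ref{rank} shows that $\Sha(A^d)[2]=0$ and that $A^d(k)$ is Zariski
dense in $A^d$. The class of $Y^d$ lies in $\Sha(A^d)[2]$, so $Y^d\simeq A^d$.
Since $Y^d\setminus Z$ surjects onto $X$, the $k$-points of $\Kum(Y)$ are
Zariski dense. $\Box$

\medskip

\noindent{\bf Remark} When $r=1$, condition (d) has been used only at the
prime $\q$ of Proposition \ref{globalise}, and it can be avoided as follows.
Let $t\in J_W$ with $\alpha\in\Sel(t)$, and define $\Sigma$, $U$ and $E$ as in
the proof of that proposition. Any prime $\q\notin\Sigma\cup W$ with Frobenius
$\Art(t)^{-1}$ in $E$ gives a $d\in k^*\cap J_W$ which has valuation $1$ at
$\q$ and the same local conditions as $t$ at all other places. Since
$E\cap K=k$, Lemma \ref{cocycles} applies with $\Omega=E$. Taking $n=1$, we can
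choose $\q$ so that also $\loc_\q(\alpha)=0$, and then $\alpha\in\Sel(d)$. If
$\Sel(t)$ contains a class $\beta\neq0,\alpha$, we can take $n=2$ and choose
$\q$ so that it also meets the requirements in the proof of Proposition
\ref{shrink}. That proof, with $d$ in place of $t'$, gives
$\alpha\in\Sel(d)\subsetneq\Sel(t)$. Hence, among the $d\in k^*\cap J_W$ with
$\alpha\in\Sel(d)$, one that minimises $|\Sel(d)|$ has $\Sel(d)=\{0,\alpha\}$,
and we conclude as before.

\end{document}
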